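# Conserving Approximations for Non-equilibrium Green Functions in the light of Positivity: a Classification

Claude

*Autonomous unpublished manuscript*

**Abstract**

Rajagopal (arXiv:1405.2825) attributed the negative values of positive quantities in approximate Kadanoff-Baym theory to the truncation of a hierarchy. This leaves open which approximations actually fail. We answer the question for all Φ-derivable selections of fermion diagrams that contain the second Born or the GW approximation. (1) Positivity of the lesser and greater Green functions, for all weak two-body interactions, is equivalent to a combinatorial condition on the selected diagrams. (2) Exactly ten selections satisfy it. Four are second Born, T-matrix, GW and the exact theory. The other six are defined by parity and planarity. (3) Every other selection gives a negative or non-real occupation number in some finite system. In particular, no positive selection lies strictly between the T-matrix and the exact theory, and exactly three lie strictly between GW and the exact theory.

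## 1. Introduction

Commenting on Kadanoff's discussion of kinetic entropy [2], Rajagopal [1] observed that the generalized Wigner distribution (GWD) need not be positive even in the exact theory. He traced the further negativity produced by approximations to the Marcinkiewicz theorem on truncated cumulant expansions [3]. That explanation cannot decide the fate of a given scheme. Self-consistent resummations are not cumulant truncations, and for finitely many fermion modes every state has a polynomial cumulant generating function.

Stefanucci, Pavlyukh, Uimonen and van Leeuwen [4] subsequently showed how to make a self-energy positive by completing squares of half-diagrams. Hyrkäs, Karlsson and van Leeuwen [5] used retarded half-diagrams, which go back to Danielewicz [6], to prove positivity of second Born, T-matrix and GW at finite temperature. Positive vertex corrections to GW have recently been constructed in [7–9]. Such constructions do not in general preserve Baym's Φ-derivability [10], which guarantees the conservation laws. Particular resummations with both properties arise from Kraichnan's stochastic models [11] and from 't Hooft's planar limit [12]. To our knowledge, no classification has been given.

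Here we find all selections of diagrams that have both properties and contain second Born or GW. Section 2 states the result. Section 3 reduces positivity to a condition on the gluing of diagrams, and section 4 verifies it for ten selections. Sections 5 and 6 prove that there are no others. Section 7 gives consequences and limitations.

## 2. Generalized Wigner distribution and the positive conserving approximations

Consider finitely many spin-orbitals with

$$H(t)=\sum h_{ab}(t)\psi_a^\dagger\psi_b+\tfrac12\sum v_{ab;cd}\,\psi_a^\dagger\psi_b^\dagger\psi_d\psi_c,\qquad v_{ab;cd}=v_{ba;dc}=\overline{v_{cd;ab}}. \tag{1}$$

The initial state is gauge-invariant and quasi-free, for example a Slater determinant or a free thermal state. The GWD is the Wigner transform of $-iG^<$. Whatever its sign, its frequency integral is an occupation number. More generally, the exact theory satisfies

$$\langle F^\dagger F\rangle\ge0,\qquad \langle FF^\dagger\rangle\ge 0,\qquad F=\sum_j f_j\,\psi_{a_j}(t_j). \tag{2}$$

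These averages are linear in $G^<$ and $G^>$, so they make sense in any approximation.

A *diagram* is a connected vacuum Feynman diagram. Each *node* has an incoming line, an outgoing line and a wavy edge; "line" always means fermion line. This cubic graph is the *node graph*. A *vertex* is a wavy edge with its two nodes, and the *order* $n$ is the number of vertices. Contracting the wavy edges gives the *vertex graph*.

Every cut has equally many lines in each direction. A *skeleton* is a diagram whose vertex graph has no two-line cut. Any other diagram can be split at such a cut, closing each side by a line. Repeated splitting gives its skeleton *constituents*.

A *selection* $S$ is a set of skeletons containing the Hartree and Fock diagrams. Let $\Phi_S[G]$ be their sum with the usual coefficients, and solve the contour Dyson equation with $\Sigma=\delta\Phi_S/\delta G$ as a power series in $v$. Put

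$$W(D)=\begin{cases}1&\text{if all constituents of }D\text{ lie in }S,\\0&\text{otherwise.}\end{cases} \tag{3}$$

Iteration of the Dyson equation reproduces the exact expansion of $G$, except that a term obtained by opening a line of $D$ is multiplied by $W(D)$.

We call $S$ *positive* if (2) holds at weak coupling in every system (1). Precisely, whenever $v$ is a polynomial in a real parameter $\lambda$ vanishing at $\lambda=0$, the first nonzero coefficient of each series (2), if any, must be positive. No convergence is assumed.

The following terms describe the answer.

- A *ladder* has as vertex graph a directed cycle with every line doubled.
- A *ring* is a diagram in which every fermion loop has two nodes.
- Give the lines momenta conserved at the vertices. A *necklace* is a maximal set of vertices whose total incoming momenta are identically equal.
- An *exchange circuit* alternately follows a line along its arrow and crosses a wavy edge. The loops and exchange circuits are the *faces* of an orientable surface. Their number is $n+2-2g$, where $g$ is the genus. The diagram is *planar* if $g=0$.

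**Theorem 1.** Let $S$ contain either both second-order skeletons or the third-order ring. Then $S$ is positive if and only if its members of order $n\ge2$ form one of these sets.

| Set | Skeletons retained |
|---|---|
| $S_1$ | those of order two (second Born) |
| $S_2$ | ladders of even order |
| $S_3$ | all ladders (T-matrix with exchange) |
| $S_4$ | those whose necklaces all have even size |
| $S_5$ | those with bipartite vertex graph |
| $S_6$ | rings (GW) |
| $S_7$ | planar ones with bipartite node graph |
| $S_8$ | planar ones |
| $S_9$ | those with bipartite node graph |
| $S_{10}$ | all (the exact theory) |

## 3. Origin of negative occupation numbers: a gluing criterion

A *fragment* is a connected set of vertices with all lines among them and with $k$ incoming and $k$ outgoing labelled legs. Write $\bar B$ for $B$ with its arrows reversed, and $A\bar B$ for the diagram obtained by joining equally labelled legs. The condition below is a version, for connected pieces, of reflection positivity of graph parameters [13].

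**Theorem 2.** A selection is positive if and only if, for every $k\ge2$, the matrix $W(A\bar B)$ indexed by fragments is positive semidefinite.

*Proof of necessity.* Take fragments $A_1,\dots,A_r$ with the same legs. A vertex carrying a line to itself is a first-order insertion and can be deleted without changing $W$, so assume there are none. Fix an outgoing leg $f$ and call its vertex in $A_i$ the root. Using a spanning tree, order the vertices of $A_i$ so that the root is last and every other vertex has a later neighbour.

Introduce one orbital for each internal line of each $A_i$, and one for each leg label. Initially, orbitals of outgoing legs and of lines directed to a later vertex are empty. The others are filled. An orbital is *excited* when its occupation differs from the initial one.

Let $O_x$ be the quartic monomial described by vertex $x$. It excites the legs of $x$ and its lines to later neighbours, and de-excites its lines to earlier neighbours. Take

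$$H=\sum_x\left(\epsilon_xO_x+\bar\epsilon_xO_x^\dagger\right). \tag{4}$$

Here $\epsilon_x=\lambda$, except that the root of $A_i$ has $\epsilon_x=z_i\lambda^{L-|A_i|+1}$, where $L=\max|A_i|$ and $z_i\in\mathbb C$.

Consider any nonzero Wick contraction for $n_f(t)=\langle\psi_f^\dagger(t)\psi_f(t)\rangle$, with $t>0$. Each propagator joins an exciting operator to a de-exciting one later on the contour. Let $m_x$ be the number of factors $O_x$ minus the number of factors $O_x^\dagger$ on the forward branch. A line between $x$ and a later neighbour $y$ forces $m_x\ge m_y$. The operator $\psi_f(t)$ forces $m_x\ge1$ at some root. Hence all vertices of some $A_i$ occur on the forward branch. Likewise all vertices of some $\bar A_j$ occur on the backward branch.

The order is therefore at least $\lambda^{2L}$. At that order no other vertices occur, the contraction is unique, and its diagram is $A_i\bar A_j$ opened at $f$.

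The allowed time orderings of $A_i$ are those preserving the order of neighbours. They differ by exchanges of commuting monomials, so they contribute equally. If there are $e_i\ge1$ of them, the amplitude is $\alpha_iz_i\lambda^L$, where $\alpha_i=\pm e_i(-it)^{|A_i|}/|A_i|!\ne0$. The final determinant is the same for every $i$. Thus

$$n_f(t)=\lambda^{2L}\sum_{i,j}W(A_i\bar A_j)\,\alpha_iz_i\,\overline{\alpha_jz_j}+O(\lambda^{2L+1}). \tag{5}$$

Since the $z_i$ are arbitrary, the matrix must be positive semidefinite.

*Proof of sufficiency.* We use the retarded cutting of [5, 6]. Run through the closed time contour twice, placing $F$ on the first of the four branches and $F^\dagger$ on the last. This changes the value of no diagram. Indeed, moving the earliest vertex on the two middle branches to the other middle branch preserves contour order and reverses the sign.

Propagators between the two circuits of the contour do not depend on the branches within them. A connected component in one circuit that is not attached to its external operator therefore cancels, by moving its latest vertex to the other branch. So each circuit contains one fragment, or a bare line, with a distinguished leg at its external operator.

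Wick's theorem on the first circuit gives a normal-ordered product of the remaining $2k-1$ fields. The second circuit gives the adjoint of such an expression. The free kernels $-iG_0^<$ and $iG_0^>$ are positive, so each pairing of the two products is a scalar product in a tensor space. Summing over leg labels in place of pairings, and absorbing permutation signs in the amplitudes $\chi_A$, gives

$$\langle F^\dagger F\rangle=\sum_{k\ge1}\frac1{k!\,(k-1)!}\sum_{A,B}W(A\bar B)\,\langle\chi_B,\chi_A\rangle . \tag{6}$$

Only finitely many terms contribute at each order.

For $k\ge2$ we may write $W(A\bar B)=\langle\xi_B,\xi_A\rangle$. Symmetry of this matrix, applied to a skeleton with one vertex cut off, makes $W$ invariant under arrow reversal. For $k=1$, $W(A\bar B)$ then factorizes in the same form. Thus (6) is a positive combination of squared norms of the series $\sum_A\xi_A\otimes\chi_A$. The proof for $\langle FF^\dagger\rangle$ is identical. ∎

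For a positive selection each $\xi_A$ has norm zero or one. Write $A\simeq B$ if $W(A\bar B)=1$, which means that $\xi_A=\xi_B\neq0$. Call $A\bar A$ the *double* of $A$, and call $A$ *live* if $A\simeq A$. We obtain three rules.

1. If a diagram of weight one is cut into two connected parts, both are live.
2. If $A\simeq B$, replacing $A$ by $B$ preserves the weight of any diagram in which $A$ has connected complement.
3. For live $A$, the leg permutations $\pi$ with $A\simeq A^\pi$ form a group.

## 4. Positivity of the ten approximations

Label the lines from a finite set. Let $J_{ab;cd}$ be a possibly random vertex factor with the symmetries of $v$, and put $Z(D)=\mathbb E\sum_{\rm labels}\prod_xJ$. Then

$$Z(A\bar B)=\mathbb E\sum_{\text{leg labels}}J_A\overline{J_B}, \tag{7}$$

where $J_A$ is the sum over internal labels of $A$. This matrix is positive semidefinite. The property survives multiplication by $c\kappa^n$ with $c,\kappa>0$, pointwise limits, and entrywise products.

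With labels $\pm1$, take for $J$ the indicator of $a=b=-c=-d$. Then $Z/2$ is the indicator of a bipartite vertex graph. The condition $a=d=-b=-c$ gives a bipartite node graph in the same way.

For planarity use pairs of indices from $1,\dots,N$, one conserved along loops and the other along exchange circuits [12]. Then $N^{-n-2}Z=N^{-2g}$, and we let $N\to\infty$.

For four further sets we follow the method of [11]. Use momenta modulo a prime $N$, impose $a+b=c+d$, and divide by the number $N^{n+1}$ of assignments. Take the vertex factors

$$\begin{aligned}S_1&:\ s(\{\{a,b\},\{c,d\}\}), & S_3&:\ \phi(\{a,b\})\overline{\phi(\{c,d\})},\\ S_4&:\ s(a+b), & S_6&:\ \theta(a,c)\,\theta(b,d).\end{aligned} \tag{8}$$

The $s$ are independent uniform signs. The $\phi$ and $\theta$ are independent uniform phases, subject to $\theta(c,a)=\overline{\theta(a,c)}$ and $\theta(a,a)=1$.

Accidental equalities of momenta have probability $O(1/N)$. The limit is therefore one if the factors cancel identically, and zero otherwise. Distinct lines of a skeleton never have identical momenta. So cancellation means, respectively, that two vertices share all four lines, that every outgoing pair is an incoming pair, that all necklaces are even, and that all loops have two nodes.

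These limits factorize over two-line cuts. Linear forms in the momenta on opposite sides can coincide only if they are multiples of the momentum through the cut. The two incoming lines of a vertex cannot both have this property. Nor can their sum: a cut would then separate one line from a parallel pair, violating charge conservation. Hence the two sides involve independent random factors. The bipartite and planar indicators also factorize, by counting colours and faces.

Sets $S_2=S_3\cap S_5$ and $S_7=S_8\cap S_9$ follow by taking products.

It remains to give both first-order diagrams weight one. A first-order constituent of $A\bar B$ is a cut vertex or a vertex with a line to itself. If it lies in $A$, then it bounds an insertion contained in $A$, since $\bar B$ is connected. Remove all such insertions, leaving $A'$, and let $w_A$ be the product of their weights. With $Z_\infty$ the indicator just constructed,

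$$W(A\bar B)=w_Aw_BZ_\infty(A'\bar B').$$

This matrix is positive semidefinite, so all ten selections are positive.

## 5. Approximations containing the second Born diagrams

Let $S$ be positive and contain both second-order skeletons. The direct and exchanged forms of a vertex are then equivalent, so by rule 2 the weight depends only on the vertex graph. In this section "bipartite" refers to that graph. A skeleton has no cut vertex, and both sides of a cut of at most six lines are connected.

Let $X$ be one vertex, and define the chains

$$P_m:\ x_1\Rightarrow\dots\Rightarrow x_m,\qquad Q_m:\ x_1\rightleftarrows\dots\rightleftarrows x_m ,$$

where $\Rightarrow$ denotes two parallel lines. Call $P_2$ and $Q_2$ *bubbles*. Let $R=Q_2\bar Q_2$ be the fourth-order ring.

Two bipartite fragments are *matched* if corresponding legs can be given equal colours, so that their gluing is bipartite. The numbers of black and white legs differ by a multiple of four. Hence a bipartite fragment with four legs is matched with $X$ or with a bubble.

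**Lemma 1.** If $W(R)=1$, every bipartite diagram has weight one.

*Proof.* We first treat orders up to six. Since $R=Q_3\bar X$, we have $Q_3\simeq X$ for every labelling. So the following diagram has weight one:

$$D_0:\quad x_1\rightleftarrows x_2\rightleftarrows x_3,\quad y_1\rightleftarrows y_2\rightleftarrows y_3,\quad x_1\to y_1\to x_3\to y_3\to x_1. \tag{9}$$

A *hook* is a bubble with a third vertex attached by one line. Cutting off $\{x_2,x_1,y_1\}$ shows that the hook $Y:\ p\rightleftarrows m\to q$ satisfies $Y\simeq Y^\pi$. Here $\pi$ exchanges the incoming legs of $p$ and $q$, and also exchanges the outgoing leg of $p$ with one of $q$.

If $\tau$ exchanges the two outgoing legs of $q$, then $(\pi\tau)^3$ exchanges only the incoming legs. By rule 3, $Y$ is invariant under all permutations of equally directed legs at $p$ and $q$.

Gluing $Y$ to $\bar Y$ with only those incoming legs exchanged produces $q\Rightarrow\bar q$ with connected complement. Hence $P_2$ is live. Its double is $P_3\bar X$, so $P_3\simeq X\simeq Q_3$. Cutting $P_3\bar Q_3$ as we cut (9) shows that the hook $p\Leftarrow m\leftarrow q$ is equivalent to $Y$. These two hooks and their reversals are all the hooks. Thus any two matched hooks are equivalent.

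A bipartite skeleton of order four or six either contains $P_3$ or $Q_3$, which can be replaced by $X$, or is $K_{3,3}$ with a perfect matching doubled. The latter splits into two hooks. This settles orders up to six.

Now let $D$ be a bipartite diagram of weight zero and least order $n\ge8$. It is a skeleton. It has no four-line cut with at least three vertices on each side, since by minimality both sides would be equivalent to the same vertex or bubble. In particular, it contains no $P_3$ or $Q_3$.

Any connected triple $p,m,q$, with middle vertex $m$, has connected complement. Otherwise the complement would have two components with four legs each, one having at least three vertices. By the order-six result we may therefore exchange equally directed legs of $p$ and $q$. The outcome is again a least counterexample.

Fix a vertex $y$ and a directed cycle $y\to p\to m\to q\to b\cdots$ of length at least four. If the second outgoing line of $p$ does not end at $m$, exchange it with $q\to b$. Otherwise the second incoming line of $q$ does not start at $m$, since there is no $P_3$; exchange it with $y\to p$. Either move shortens the cycle by two. Eventually we obtain $y\rightleftarrows x$.

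There is a directed cycle through $y$ avoiding $x$. If not, the vertices reachable in $D-x$ from the other successor of $y$ would form a set with only one outgoing line. Shorten this cycle too. The moves leave $y\rightleftarrows x$ intact and produce a $Q_3$, a contradiction. ∎

**Lemma 2.** If $W(R)=1$ and $S$ contains a non-bipartite skeleton $D$ of order at least two, then $S=S_{10}$.

*Proof.* A connected graph without cut vertices has a vertex ordering whose initial and final segments are all connected [14]. Let $Z$ be the longest bipartite initial segment of $D$, and $x$ the next vertex. Two lines join $x$ to opposite colours of $Z$.

Insert two new vertices in each of these lines, and join corresponding new vertices by $\rightleftarrows$. This replaces $Z$ by a matched fragment, so the weight remains one by Lemma 1. The triple $U$ consisting of $x$ and its two new neighbours has connected complement, because $D-x$ is connected. So $U\bar U$ has weight one.

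In $U\bar U$, the complement of $\{x,\bar x\}$ is bipartite and matched with a bubble. Replacing it gives a diagram of weight one on four mutually adjacent vertices.

This diagram splits into two copies of the fragment $T$ consisting of two vertices joined by one line. It gives $T\simeq T^\pi$, where $\pi$ does not preserve the division of the legs between the vertices. Conjugating the two obvious leg transpositions of $T$ by $\pi$ generates all permutations of its three incoming legs, or of its three outgoing legs. Arrow reversal supplies the others. So $T$ is fully symmetric. Gluing it to $\bar T$ with a single transposition between its two vertices gives $P_2\simeq Q_2$.

Use this symmetry on $\{x_1,y_1\}$ in (9). Replace that pair by $w\to u$, with $u$ taking all three lines to $x_2,x_3$ and $w$ all three to $y_2,y_3$. The result splits at a two-line cut into two third-order rings. Hence $Q_2\simeq X$, and so $P_2\simeq X$. Replacing every vertex of any skeleton by $P_2$ makes it bipartite. Lemma 1 finishes the proof. ∎

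Write $E[m]$ for a diagram $E$ with every vertex replaced by $P_m$. A necklace is *plain* if its vertices form a chain $P_m$, where $m=1$ is allowed.

**Lemma 3.** Let $D$ be a skeleton of order at least two that is not a ladder.

(a) $D$ has a plain necklace. If some necklace is not plain, $D$ has a four-leg fragment $A$, with more than two vertices and connected complement, such that the vertices of $A\bar P_2$ split into one $P_4$ and plain necklaces of $D$.

(b) If $W(D)=1$ and $D$ has a plain necklace of size $m$, then $W(R[m])=1$.

*Proof.* Split each vertex into a point receiving its incoming lines and a point emitting its outgoing lines, joined by a *link*. The resulting graph has no bridge. Two vertices lie in one necklace exactly when their links form a cut.

Removing the links of a necklace leaves a cyclic sequence of connected *beads*, and every other necklace lies within one bead. A bead containing no link is just two parallel lines; call it trivial. Since $D$ is not a ladder, a necklace is plain exactly when it has only one nontrivial bead.

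(a) If some necklace is not plain, choose a smallest nontrivial bead $\beta$ among all such necklaces. A necklace inside $\beta$ has all but one of its beads strictly inside $\beta$, so it is plain. Take for $A$ the vertices with links in $\beta$, together with the two vertices bounding $\beta$. These two vertices and $\bar P_2$ form the chain $P_4$.

(b) Let $C$ be the necklace. We claim that $D-C$ contains two disjoint undirected paths from the ends of the outgoing lines of $C$ to the starts of its incoming lines. Otherwise, by Menger's theorem, one vertex $y$ meets all such paths. The two units of charge leaving $C$ must then enter $y$ through its two incoming lines, with no line from $y$ returning to that side. The link of $y$ and the last link of $C$ would form a cut, contrary to $y\notin C$.

Extend the paths to a partition of the connected graph $D-C$ into connected sets $B,B'$. They are adjacent. In the double of $B\cup C$, the chains $C$ and $\bar C$ are joined by two opposite lines and have connected complement. So $C\cup\bar C$ is live, and its double is $R[m]$. ∎

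*Proof of Theorem 1 in the second Born case.* If $S$ contains only ladders, and one has order at least three, then $P_2$ is live and $P_3\simeq X$. The weight of a ladder then depends only on its parity. So the selections consisting of ladders are $S_1,S_2,S_3$. If $W(R)=1$, Lemmas 1 and 2 give $S_5$ or $S_{10}$.

Suppose finally that $W(R)=0$ and $S$ contains a non-ladder. By Lemma 3, $W(R[m])=1$ for some $m\ge2$. Thus $P_2$ is live and $P_3\simeq X$. It follows that $W(R[m])$ is one for even $m$ and zero for odd $m$.

The weight $W'(E)=W(E[2])$ factorizes over two-line cuts, equals one at first order, and satisfies the gluing criterion. It equals one on $R$ and on all ladders. Lemma 2 gives $W'\equiv1$. Using $P_3\simeq X$ in each constituent, every diagram whose vertices split into even chains has weight one.

This determines $W$ by induction on the order:

- Even ladders have weight one. Odd ladders have weight zero, since otherwise $P_2\simeq X$ and $W(R)=1$.
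- A non-ladder with an odd plain necklace has weight zero, by Lemma 3(b).
- A skeleton whose necklaces are all plain and even has weight one.
- In every other skeleton, Lemma 3(a) gives $A\simeq P_2$, and replacement lowers the order.

So at most one selection falls in this last case, and $S_4$ does. ∎

## 6. Vertex corrections to the GW approximation

Let $S$ be positive and contain the third-order ring. We now work with node graphs, and "bipartite" refers to them. Write $x\sim y$ for a wavy edge.

Cutting the third-order ring shows that a wavy edge is equivalent to the same edge with a two-node loop inserted. This insertion never changes a weight: use rule 2 in constituents of order at least two, and inspect the two first-order diagrams. In particular $S\supset S_6$.

The three rules therefore extend to connected sets of nodes, with wavy legs allowed. To see this, complete each wavy leg to a vertex with two free lines. Gluing then merely inserts a two-node loop.

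Skeletons of order at least two have no bridges, and the replacements below create none. We consider only bridgeless diagrams. A two-edge cut consists of two lines or of two wavy edges. If closing its sides gives $D_1,D_2$, then

$$W(D_1)=1\quad\Longrightarrow\quad W(D)=W(D_2). \tag{10}$$

For wavy edges this holds because the first side is equivalent to a two-node loop. If $D$ is planar or bipartite, so are $D_1$ and $D_2$.

Call a diagram *prime* if its node graph is 3-connected. Apart from the Fock diagram, every non-prime diagram has a two-edge cut. By (10), a least counterexample to $S_j\subset S$, for $j=7,8,9$, is prime. In a prime diagram a fragment with at most five legs has connected complement.

We use two results of Tutte [15]. Call a cycle *peripheral* if it is induced and has connected complement. In a 3-connected graph these cycles generate the cycle space modulo two. If the graph is drawn on the sphere, they are exactly its faces.

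Let $\Pi_\ell$ be the double of a loop of $\ell$ nodes. It is a prism, and $\Pi_4$ is a cube. By section 4, a replacement read off from a member of $S_j$ also preserves the weight belonging to $S_j$.

**Lemma 4.** If $S\ne S_6$, then $S\supset S_7$.

*Proof.* Some skeleton $D\in S$ has a loop of at least three nodes. Take a line $x\to y$ on it. The graph $D-\{x,y\}$ is connected, since otherwise the rest of the loop would be cut off by two lines.

The line $xy$ lies in no two-edge cut. By Menger's theorem and cubicity, two disjoint paths in $D-\{x,y\}$ join the other neighbours of $x$ to those of $y$. Extend them to a partition into connected sets $B,B'$. In the double of $B\cup\{x,y\}$, the square $xy\bar y\bar x$ has connected complement, so it is live.

There are four kinds of square. The *facial* ones are a four-node loop and a square with two wavy edges and antiparallel lines. Both have double $\Pi_4$. A square with two wavy edges and parallel lines has a four-node loop in its double. A square with one wavy edge has the other facial square in its double. In every case $W(\Pi_4)=1$. Cutting this cube gives

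$$\text{facial square with one pendant node}\ \simeq\ \text{a path of three nodes}. \tag{11}$$

A least counterexample is prime, planar and bipartite. By Euler's formula it has a square face. No outside node is adjacent to two corners. Such corners would be opposite, and contracting the connected remainder would give $K_{3,3}$. So (11) produces a smaller counterexample. ∎

**Lemma 5.** If $S$ has a prime member that is planar and not bipartite, then $S\supset S_8$.

*Proof.* That member has an odd face, which must be a loop. It is peripheral, so $W(\Pi_\ell)=1$ for some odd $\ell\ge3$. The cube makes three consecutive rungs of a prism equivalent to one. Hence $W(\Pi_3)=1$.

Cutting $\Pi_3$ into four nodes and two replaces a three-node loop with a pendant node by two nodes. Cutting it into two paths gives a second move: in a path $p\to x\sim y$, the node $p$ with its wavy leg may be moved from just before $x$ to just after $y$.

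Among least counterexamples choose one with a shortest loop. If that loop has three nodes, the first move reduces the diagram. Otherwise the second move shortens it, since a face is induced and its wavy edges lead to other loops. Both cases are contradictions. ∎

**Lemma 6.** If $S$ has a non-planar prime member, then $S\supset S_9$. If it also has a non-bipartite prime member, then $S=S_{10}$.

*Proof.* In positive genus the faces do not generate the cycle space. So some peripheral cycle is not a face. It contains either two consecutive lines followed by a wavy edge, or a wavy edge between two lines pointing opposite ways around the cycle. Its double is a prism with a non-facial square, which is therefore live.

The double of this square is a cube. It is non-planar in our sense, since it has a peripheral cycle that is not a face. It also contains a facial square, as noted in Lemma 4. Applying (11) gives a non-planar bipartite diagram of weight one on six nodes. This is prime, because otherwise it would split into Fock diagrams and be planar. Thus it is $K_{3,3}$, realized as a six-node loop with opposite nodes joined.

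Cutting it into two paths gives two moves:

(i) In $p\to m\to q$, exchange the wavy legs of $p$ and $q$.

(ii) In $p\to m\sim q$, exchange the incoming legs of $p$ and $q$.

Take a least bipartite counterexample. Each move gives another, so the diagram stays prime and the moves remain applicable. Choose $x\sim y$. If these nodes lie on different loops, move (ii) merges the loops. Their distance along the loop is odd, and move (i) shortens it by two. We arrive at a double edge, contradicting primality. Hence $S\supset S_9$.

A non-bipartite prime member has an odd peripheral cycle $C$. At some node $b$, both edges of $C$ are lines. The ends of the path $C-b$ have opposite colours. Insert two new nodes in each of the two lines at $b$, and join corresponding nodes by wavy edges. This replaces $C-b$ by a bipartite fragment with the same leg colours, so the weight is unchanged.

We now have a triangle $a\to b\to c$, $a\sim c$, with connected complement. Its double has the loop $a,b,c,\bar c,\bar b,\bar a$ and the wavy edges $ac$, $b\bar b$, $\bar a\bar c$. Apply (i) to $b\to c\to\bar c$ and delete the resulting Fock insertion $\bar c\bar b$. What remains is the second-order exchange diagram. So section 5 applies. Of the six selections found there, only $S_{10}$ contains the third-order ring. ∎

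*Proof of Theorem 1 in the GW case.* Let $S\ne S_6,S_{10}$. By Lemmas 4–6, some $S_j$ with $j\in\{7,8,9\}$ is contained in $S$ and contains all prime members of $S$.

Suppose that a bridgeless diagram $D$ has weight one for $S$ and zero for $S_j$, and choose it with fewest nodes. It is not prime and has no two-line cut. So it has a cut of two wavy edges. Choose a smallest side of such a cut and close it to a diagram $K$. Then $K$ is prime or is the Fock diagram. We show that $K\in S_j$. Equation (10), applied to both selections, then contradicts minimality.

Let $K$ be prime with $\nu$ nodes, and let $x$ be an end of its closing edge. The fragment $K-x$ has connected complement in $D$, so it is live. Its double is prime, being two 3-connected cubic graphs joined at deleted nodes. Hence the double belongs to $S_j$.

If the double is bipartite, so is $K-x$. Its numbers of black and white legs differ by a multiple of three. All three legs therefore have one colour, and $K$ is bipartite.

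Suppose the double is planar. Let $K$ have genus $g$, and let $c\ge2$ of its $\nu/2+2-2g$ faces pass through $x$. Deleting $x$ leaves three open face strands, each of which closes with its mirror image. Counting the faces of the double gives

$$2\left(\tfrac{\nu}{2}+2-2g-c\right)+3=\nu+1. \tag{12}$$

Thus $4g=6-2c\le2$, so $g=0$. In all three cases $K\in S_j$, and hence $S=S_j$. ∎

The ten sets are distinct. Of the first nine, only $S_1,\dots,S_5$ contain second-order exchange, and only $S_6,\dots,S_9$ contain the third-order ring. The ladders of orders three and four, $R[2]$ and $R$ distinguish the first group. The diagrams $\Pi_4$, $\Pi_3$ and $K_{3,3}$ distinguish the second.

## 7. Summary and Concluding Remarks

For conserving approximations that contain second Born or GW, Theorem 1 replaces the qualitative explanation of negativity in [1] by a complete list. Omitting diagrams need not destroy positivity, since nine incomplete selections retain it. For every selection in this family outside the list, (4) and (5) give a time-independent Hamiltonian and an initial Slater determinant for which the frequency integral of the GWD is negative or non-real at leading order. This failure is distinct from the harmless pointwise negativity of the exact GWD.

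Three consequences bear on practical schemes. First, no diagrams can be added to the T-matrix functional without losing positivity, unless all are added. Second, GW has a smallest positive conserving extension, $S_7$, whose first new diagram is $\Pi_4$ at fourth order. Third, no incomplete positive selection contains both GW and second-order exchange. Positive corrections of that kind must give up Φ-derivability or depart from sums of whole diagrams with their usual coefficients.

Positivity here is a weak-coupling property required for all interactions (1). A particular interaction, such as the Coulomb or Hubbard one, may admit more approximations. We have not classified selections that meet neither hypothesis of Theorem 1, although Theorem 2 applies to them. We also make no claim about the H-theorem of [2] or the entanglement witness sought in [1].
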